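# A short proof of Thompson's theorem on conjugates of generalized Parry numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson determined the closure of the set of Galois conjugates of generalized Parry numbers and showed that it is path connected. He also showed that the conjugates have modulus less than 2, and that the moduli of the non-real ones are bounded away from 2. We give a short, self-contained proof of all these statements. The admissibility criterion behind the existing proofs is replaced by a one-line computation with the map $x\mapsto\operatorname{dist}(\beta x,2\mathbb Z)$. The bound for non-real conjugates follows from the triangle inequality, with the explicit constant $9/5$.

## 1. The theorem

Let $\beta>1$. Cut $[0,1]$ into the intervals $I_0=[0,1/\beta]$ and $I_k=(k/\beta,(k+1)/\beta]\cap[0,1]$ for $1\le k<\beta$. A *generalized $\beta$-transformation* [G] is a map $f:[0,1]\to[0,1]$ that on each $I_k$ equals either $\beta x-k$ or $k+1-\beta x$. If the orbit of $1$ under some such map is finite, $\beta$ is a *generalized Parry number*.

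Taking the first formula for even $k$ and the second for odd $k$ gives the continuous *zigzag map*
$$Z_\beta(x)=\operatorname{dist}(\beta x,\,2\mathbb Z).$$

Generalized Parry numbers are algebraic integers (see §3.1). Let $\Omega$ be the set of all Galois conjugates $z\neq\beta$ of all generalized Parry numbers $\beta$. (The exclusion of $\beta$ itself is implicit in [T].) Let $\Omega_Z\subset\Omega$ be the part coming from those $\beta$ for which $1$ has a finite orbit under $Z_\beta$.

Let $K$ be the union of the closed unit disk and the set of all $z$ with $|z|>1$ that satisfy some equation
$$\sum_{j\ge0}c_jz^{-j}=0,\qquad c_0=1,\quad c_j\in[-1,1].\tag{1}$$

**Theorem.**

* **(a)** $\overline\Omega=\overline{\Omega_Z}=K$.
* **(b)** Every $z\in\Omega$ satisfies $|z|<2$.
* **(c)** Every non-real $z\in K$, and hence every non-real $z\in\Omega$, satisfies $|z|<9/5$.
* **(d)** $\overline\Omega$ is star-shaped about $0$, and hence path connected.

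## 2. Earlier work and what is new

For ordinary $\beta$-transformations, Parry [P] bounded the conjugates by 2, and Solomyak [So1] determined their closure. Thompson [T] proved $\overline\Omega=K$, (b), (d), and (c) with an unspecified constant $2-\varepsilon$ in place of $9/5$. Suzuki [Su] proved $\overline{\Omega_Z}=K$. The contribution of this note is the proof, which simplifies the two hard steps.

**The inclusion $K\subset\overline\Omega$.** Here one must construct generalized Parry numbers. Thompson does so with an admissibility criterion for signed digit strings [T, Lemmas 5.1–5.4 and Theorem 5.5]. It requires separated digits, a pattern of branches adapted to those digits, estimates for the sizes and signs of all tails, and an induction by cases along the itinerary. For the unit disk he quotes Solomyak's theorem. Suzuki applies Thompson's criterion to strings of even digits, and then checks that the resulting pattern of branches can be replaced by the alternating one. The analogue for alternate bases in [CN] also uses an admissibility criterion.

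We need none of this machinery. We divide a polynomial by $x-\beta$, and Lemma 1 shows in one line that the coefficients of the quotient are, up to sign, the orbit of $1$. This handles the disk and its exterior together, and yields Suzuki's refinement at no extra cost.

**The bound for non-real points.** The proof in [T, Theorem 4.3] rests on three quoted results: continuity of the extremal modulus as a function of the argument [So1, B2], its convergence to a double zero near the real axis [So1], and a bound for double zeros [So2]. We use two triangle inequalities and one identity. The constant $9/5$ is not a record: the Jensen-formula method of [B1] is less elementary but gives a better one (§4.2).

**Borrowed ideas.** The relation between conjugates and the orbit of $1$ is due to Parry and Solomyak, and to Thompson in the signed case. In §3.1 we derive it without expansions or Parry polynomials. The polynomials $x^{n+1}-NB(x)$, the use of Eisenstein's criterion, and the scaling in §3.4 are as in [T], which follows [So1]. Even digits, the prime 2, and the use of explicit polynomials for the disk occur in [Su]. The inequality $|\sin j\theta|\le j|\sin\theta|$ is a standard tool for non-real zeros (see [EJ, Proposition A.2]), although its usual application gives only the constant 2 here.

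The only results used in §3 beyond basic algebra and analysis are Eisenstein's criterion and Hurwitz's theorem on zeros of locally uniform limits.

## 3. Proof of the theorem

### 3.1. The inclusion $\overline\Omega\subset K$, and part (b)

Let $f$ be a generalized $\beta$-transformation for which $1$ has a finite orbit. Since $f(x)\equiv\pm\beta x\pmod 1$, we can choose signs successively so that the numbers $c_j=\pm f^j(1)\in[-1,1]$ satisfy
$$c_0=1,\qquad c_{j+1}=\beta c_j-m_j,\qquad m_j\in\mathbb Z.$$
Thus $c_j$ is the value at $\beta$ of a monic integer polynomial of degree $j$. The $c_j$ take finitely many values, so two of them coincide, and $\beta$ is an algebraic integer.

Let $z\ne\beta$ be a conjugate with $|z|>1$, and let $\sigma:\mathbb Q(\beta)\to\mathbb C$ be the embedding with $\sigma(\beta)=z$. The numbers $d_j=\sigma(c_j)-c_j$ take finitely many values and satisfy
$$d_0=0,\qquad d_{j+1}=zd_j+(z-\beta)c_j.$$
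Multiplying by $z^{-j}$ and summing gives
$$(z-\beta)\sum_{j=0}^nc_jz^{-j}=z^{-n}d_{n+1}\longrightarrow0 .$$
So (1) holds, and $\Omega\subset K$.

Since $\beta$ has another conjugate, it is irrational. Hence $c_1=\beta-m_0\ne\pm1$, and (1) gives
$$1\le\sum_{j\ge1}|c_j|\,|z|^{-j}<\frac1{|z|-1}.$$
This proves (b).

Finally, $K$ is closed. Suppose $z_k\in K$ and $z_k\to z$ with $|z|>1$. We may assume $|z_k|\ge\rho>1$ for all $k$. Pass to a diagonal subsequence along which every coefficient in the equation (1) for $z_k$ converges. The $j$-th terms are bounded by $\rho^{-j}$, so in the limit we obtain an equation (1) for $z$. Therefore $\overline\Omega\subset K$.

### 3.2. The inclusion $K\subset\overline{\Omega_Z}$, and part (a)

**Lemma 1.** *Let $\beta>1$ and $c_1,\dots,c_n\in[-1,1]$. Suppose that all non-leading coefficients of*
$$(x-\beta)(x^n+c_1x^{n-1}+\dots+c_n)$$
*are even integers. Then the orbit of $1$ under $Z_\beta$ is $1,|c_1|,\dots,|c_n|,0,0,\dots$.*

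*Proof.* Put $c_0=1$ and $c_{n+1}=0$. The hypothesis says that $c_{j+1}-\beta c_j\in2\mathbb Z$ for $0\le j\le n$. Hence
$$Z_\beta(|c_j|)=\operatorname{dist}(\beta c_j,2\mathbb Z)=\operatorname{dist}(c_{j+1},2\mathbb Z)=|c_{j+1}|.$$
Also $Z_\beta(0)=0$. ∎

We use continuity of roots in its simplest form. If monic polynomials $C$ of degree $n$ tend to $B$, and $B(\zeta)=0$, then $C$ has a root within distance $|C(\zeta)|^{1/n}\to0$ of $\zeta$.

**Lemma 2.** *If $b_1,\dots,b_n\in[-1,1]$, then every root of $B(x)=x^n+b_1x^{n-1}+\dots+b_n$ lies in $\overline{\Omega_Z}$.*

*Proof.* By continuity of roots, we may assume that each $b_j$ lies in $(-1,1)$ and is a quotient of two odd integers. Let $q$ be an odd common denominator. Let $N\to\infty$ through the odd multiples of $2q$, and put
$$P_N(x)=x^{n+1}-NB(x).$$
Every non-leading coefficient of $P_N$ is twice an odd integer. So $P_N$ is irreducible over $\mathbb Q$, by Eisenstein's criterion at 2.

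We have $N^{-n-1}P_N(Nt)\to t^n(t-1)$, and the limit changes sign at $t=1$. So for large $N$ the polynomial $P_N$ has a real root $\beta_N$, with $\beta_N/N\to1$. Let $C_N(x)=P_N(x)/(x-\beta_N)$, a monic real polynomial of degree $n$. For each fixed $x$,
$$C_N(x)=\frac{NB(x)-x^{n+1}}{\beta_N-x}\longrightarrow B(x).$$
Since the degree is fixed, the coefficients of $C_N$ converge to those of $B$. In particular, its non-leading coefficients lie in $(-1,1)$ for large $N$.

For such $N$, Lemma 1 shows that $1$ has a finite orbit under $Z_{\beta_N}$. As $P_N$ is irreducible, the roots of $C_N$ are exactly the other conjugates of $\beta_N$, so they lie in $\Omega_Z$. Every root of $B$ is a limit of these roots. ∎

The roots of the polynomials $x^n-a$, with $n\ge1$ and $0\le a\le1$, are dense in the closed unit disk. By Lemma 2, the disk lies in $\overline{\Omega_Z}$.

Now let $|z|>1$ and suppose (1) holds. The functions $x^{-n}(x^n+c_1x^{n-1}+\dots+c_n)$ converge locally uniformly on $|x|>1$. Their limit vanishes at $z$, and it is not identically zero because it tends to $1$ at infinity. By Hurwitz's theorem, $z$ is a limit of roots of the polynomials $x^n+c_1x^{n-1}+\dots+c_n$. By Lemma 2, $z\in\overline{\Omega_Z}$.

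Thus $K\subset\overline{\Omega_Z}\subset\overline\Omega\subset K$, which proves (a).

### 3.3. Part (c)

Let $z=re^{i\theta}$ satisfy (1), with $r>1$ and $\sin\theta\ne0$. Multiplying (1) by $z$ and by $z^2$ gives
$$z+c_1=-\sum_{j\ge1}c_{j+1}z^{-j},\qquad z^2+c_1z+c_2=-\sum_{j\ge1}c_{j+2}z^{-j}.$$
Take absolute values in the first equation. In the second, take imaginary parts, divide by $\operatorname{Im}z=r\sin\theta$, and use $|\sin j\theta|\le j|\sin\theta|$. This gives
$$|z+c_1|\le\frac1{r-1},\qquad |2\operatorname{Re}z+c_1|\le\sum_{j\ge1}jr^{-j-1}=\frac1{(r-1)^2}.$$
Since $|c_1|\le1$, it follows that
$$r^2=|z+c_1|^2-c_1(2\operatorname{Re}z+c_1)\le\frac2{(r-1)^2}.$$
Hence $r(r-1)\le\sqrt2<\frac95\cdot\frac45$, and so $r<9/5$.

### 3.4. Part (d)

Let $z\in K$ and $0\le t\le1$. Either $|tz|\le1$, or $z$ satisfies (1) and then $tz$ satisfies (1) with coefficients $t^jc_j$. In both cases $tz\in K$. So $\overline\Omega=K$ is star-shaped about $0$. This completes the proof of the theorem. ∎

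## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. Unimodal maps

Thompson's application to entropy [T, §6] follows with an explicit constant. As in [T], we use the Milnor–Thurston theorem ([MT]; see also [ALM, Theorem 4.6.8]). It states that a continuous unimodal map of entropy $\log\beta>0$ has $\beta\le2$ and is monotonically semiconjugate to a unimodal interval map $g$ with slopes $\pm\beta$, with turning point sent to turning point.

**Corollary.** *Let $\log\beta$ be the entropy of a continuous unimodal map whose turning point has a finite orbit. Then every conjugate $z\ne\beta$ of $\beta$ lies in $\Omega_Z$. If $z$ is not real, then $|z|<9/5$.*

*Proof.* We may assume $\beta>1$. The turning point $c$ of $g$ has a finite orbit. After a reflection if necessary, $g(x)=v-\beta|x-c|$. We have $v>c$, since otherwise the left endpoint $a$ of the domain would satisfy $g(a)<a$.

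The increasing affine change of variable sending $c$ to $1/\beta$ and $v$ to $1$ turns this formula into $x\mapsto1-|\beta x-1|$. On $[0,1]$ this is $Z_\beta$, because $\beta\le2$. So $1$ has a finite orbit under $Z_\beta$, and the theorem applies. ∎

### 4.2. A better constant from Jensen's formula

The known method of [B1] improves $9/5$ to $(27/4)^{1/4}<1.612$, both in (c) and in the corollary. Let $z$ be a non-real solution of (1), and put $F(w)=\sum c_jw^j$ and $\rho=\sqrt{2/3}$. We may assume $\rho|z|>1$. Then $1/z$ and $1/\bar z$ are distinct zeros of $F$ in $|w|<\rho$. Jensen's formula, concavity of the logarithm and Parseval's identity give
$$4\log(\rho|z|)\le\frac1{2\pi}\int_0^{2\pi}\log|F(\rho e^{it})|^2\,dt\le\log\sum_{j\ge0}c_j^2\rho^{2j}\le\log3 .$$
Hence $|z|^4\le27/4$. We do not determine the optimal constant.
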